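# A short proof of Clairambault's isomorphism theorem for arenas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clairambault proved that two finitely branching arenas are isomorphic in the game model of higher-order references if and only if their trees of paths are isomorphic. We give a short, self-contained proof. Join two moves whenever the given isomorphism exchanges them, and colour each move by its connected component. One cancellation shows that moves of the same colour enable equally many moves of each colour. The isomorphism of trees is then read off from the root down.

## 1. The theorem and what is new

Let **Gam** be the category of arenas and single-threaded strategies of Abramsky, Honda and McCusker [1]. The definitions are recalled in Section 2.

**Theorem.** *Let $A$ and $B$ be arenas, and suppose that every move of $A$ enables only finitely many questions. Then $A$ and $B$ are isomorphic in* **Gam** *if and only if they are path-isomorphic.*

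**Known results.** Laurent [5] proved the corresponding statement for innocent and for visible strategies, and asked whether visibility could be dropped. Clairambault proved the Theorem for finitely branching arenas ([3, Theorem 1]; journal version [4]). He deduced the equational theory of type isomorphisms for a finitary language with higher-order references. He also showed that the statement fails for arbitrary arenas, and remarked that his proof adapts to infinitely many answers. Our statement includes that variant. The arenas may have infinite depth, cycles and infinitely many initial moves.

Clairambault's proof is the only one we know. It has two stages, numbered here as in the arXiv text of [3].

1. Following Laurent, it shows that invertible strategies are "pre-zig-zag", and converts them into isomorphisms between trees of non-alternating plays (Lemmas 1, 2, 4 and Proposition 1).
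2. It shows by induction on $k$ that the trees below two exchanged moves agree to depth $k$, and passes to the limit. Section III-D sketches this by counting and König's lemma. The full proof (Proposition 2) attaches a bipartite graph to each play. It composes depth-$k$ isomorphisms along paths in these graphs, and then proves by a second induction that the results are coherent as $k$ varies.

**What is new.** Both versions of the second stage start from equivalence relations defined by the arenas, and must prove, one depth at a time, that the strategy respects them. We start instead from *the least equivalence relation that the strategy respects*. A single count (Lemma 3) then handles all depths at once. There are no depth-$k$ isomorphisms, no slicing of bijections, no coherence argument and no König's lemma. The construction also remains effective (Section 4).

We also reduce the first stage to one local statement: replying is an involution (Lemma 2).

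**Borrowed ideas.** Lemma 2 is a streamlined form of Laurent's zig-zag argument. Counting the extensions of a non-alternating play is Clairambault's idea. The passage from an equitable colouring of a graph to an isomorphism of its unfoldings is classical; see, for example, [2]. All of these steps are proved below. We take for granted only that **Gam** is a category with the copycat strategies as identities [1].

## 2. The standard setting

**Arenas.** An *arena* $A$ is a set $M_A$ of moves, each labelled with a polarity, O or P, and as a question or an answer. It has a set $I_A$ of *initial* moves, which are O-questions, and an *enabling* relation $\vdash$. If $m\vdash n$, then $n$ is not initial, $m$ and $n$ have opposite polarities, and they are not both answers. Put $J(m)=\{n : m\vdash n\}$. The arena is *finitely branching* if every $J(m)$ is finite.

A *path* is a possibly empty sequence $m_1\vdash\dots\vdash m_k$ with $m_1$ initial. A *path isomorphism* is a bijection from the paths of $A$ to those of $B$ that preserves lengths, prefixes and question/answer labels.

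The arena $A\Rightarrow B$ is the disjoint union of $A$, with polarities reversed, and $B$. Its initial moves are those of $B$, and each of them also enables the initial moves of $A$.

**Positions and plays.** A *justified sequence* is a finite sequence of moves in which each non-initial move points to an earlier move that enables it. We call it a *position* if it is well-bracketed: each answer points to the last question not yet answered. Positions are the "pre-legal plays" of [3]. A *play* is a position in which polarities alternate.

An *extension* of a position $s$ is a move $a$, together with its pointer if it has one, such that $sa$ is a position. Write $E(s)$ for the set of extensions of $s$.

In a play on $A\Rightarrow B$, only initial moves of $A$ point from one side to the other. In particular, answers point within their own side, so the restriction of the play to either side is a position.

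**Strategies.** A *strategy* $\sigma$ is a nonempty set of even-length plays, closed under even-length prefixes, in which each odd-length play $px$ has at most one *reply*: a move $y$, with its pointer, such that $pxy\in\sigma$.

The *current thread* of $px$ consists of the moves whose pointers lead back to the same initial occurrence as those of $x$. A strategy is *single-threaded* if its replies point into the current thread and depend only on that thread. In particular, the reply to an initial move points to that move. The morphisms from $A$ to $B$ in **Gam** are the single-threaded strategies on $A\Rightarrow B$.

For $\sigma:A\Rightarrow B$ and $\tau:B\Rightarrow C$, the set $\sigma\Vert\tau$ of *interactions* consists of the justified sequences $u$ on $(A\Rightarrow B)\Rightarrow C$ such that $u|_{A,B}\in\sigma$, $u|_{B,C}\in\tau$, and $u|_{A,C}$ is a play. In $u|_{A,C}$, an initial move of $A$ points to the justifier of its justifier. We call $u|_{A,C}$ the *external part* of $u$. The composite $\sigma;\tau$ is the set of external parts of interactions.

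**Copycat notation.** Call positions $s=a_1\dots a_n$ on $A$ and $t=b_1\dots b_n$ on $B$ *parallel* if, for each $i$, the moves $a_i$ and $b_i$ have the same labels and are both initial or both non-initial. Their pointers need not agree.

For parallel $s$ and $t$, let $[s,t]$ be the justified sequence on $A\Rightarrow B$ whose $i$-th block is

$$b_i\,a_i\ \text{ if $a_i$ is an O-move of $A$},\qquad a_i\,b_i\ \text{ if it is a P-move of $A$}.$$

The pointers are those of $s$ and $t$, and an initial $a_i$ points to $b_i$. In this notation the copycat strategy is

$$\mathrm{id}_A=\{[s,s] : s\text{ is a position on }A\}.$$

Define $[s,t,s]$ on $(A\Rightarrow B)\Rightarrow A$ in the same way. Its blocks $a_i\,b_i\,a_i$ run from right to left for O-moves and from left to right for P-moves. Its three restrictions are $[s,t]$, $[t,s]$ and $[s,s]$.

We need the standard fact that interaction is deterministic.

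**Lemma 1.** *Let $w$ be a prefix of $u\in\sigma\Vert\tau$. If $w|_{A,B}$ has odd length, then $u$ continues with the reply of $\sigma$. If $w|_{B,C}$ has odd length, then $u$ continues with the reply of $\tau$. Otherwise the next move, if any, is external.*

*Hence, if $u,u'\in\sigma\Vert\tau$ and the external part of $u$ is a prefix of that of $u'$, then $u$ is a prefix of $u'$.*

*Proof.* All three restrictions alternate, starting with O. A move of $C$ has the same polarity in $B\Rightarrow C$ and $A\Rightarrow C$. So it can follow $w$ only if $w|_{B,C}$ and $w|_{A,C}$ have lengths of equal parity, that is, only if $w|_{A,B}$ has even length. Likewise, a move of $A$ can follow $w$ only if $w|_{B,C}$ has even length. A move of $B$ has opposite polarities in $A\Rightarrow B$ and $B\Rightarrow C$, so it cannot follow $w$ if both lengths are even. This proves the first part.

Thus each move is determined by the preceding moves and the external part, and the second part follows by induction. ∎

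## 3. Proof of the Theorem

Let $\sigma:A\Rightarrow B$ and $\tau:B\Rightarrow A$ be mutually inverse. Write

$$s\leftrightarrow t\quad\text{if $s$ and $t$ are parallel positions with }[s,t]\in\sigma\text{ and }[t,s]\in\tau .$$

The empty positions are related, and $sa\leftrightarrow tb$ implies $s\leftrightarrow t$.

### Replying is an involution

**Lemma 2.** *If $s\leftrightarrow t$, there is a bijection $r:E(s)\to E(t)$ such that $sa\leftrightarrow t\,r(a)$ for all $a\in E(s)$.*

*Proof.* Each $x\in E(s)\sqcup E(t)$ is an O-move in exactly one of $A\Rightarrow B$ and $B\Rightarrow A$. Let $r(x)$ be the reply of $\sigma$ to $[s,t]x$ in the first case, and the reply of $\tau$ to $[t,s]x$ in the second. We drop the pointer of $r(x)$ if it goes from one side to the other.

*Step 1: $r$ is defined everywhere and exchanges the two sides.* Let $a\in E(s)$. The play $[sa,sa]\in\mathrm{id}_A$ is the external part of some $u\in\sigma\Vert\tau$. Since $[s,t,s]\in\sigma\Vert\tau$, Lemma 1 shows that $r(a)$ exists and that $u$ begins with

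$$[s,t,s]\ \ a\ \ r(a).$$

The next external move after this $a$ is its duplicate in the other copy of $A$, where the strategy replying to $a$ does not play. So $b=r(a)$ lies in $B$, and hence $b\in E(t)$. Symmetrically, $\tau;\sigma=\mathrm{id}_B$ shows that $r$ maps $E(t)$ into $E(s)$.

*Step 2: $r$ is an involution.* By Lemma 1, the move after $b$ in $u$ is the other strategy's reply $r(b)$. By Step 1 this move is external, so it is the duplicate of $a$. Thus $r(r(a))=a$. By symmetry the same holds on $E(t)$.

*Step 3: $sa\leftrightarrow tb$.* One strategy replies $b$ to $a$, and the other replies $a$ to $b$. Let $(x,y)$ be either $(a,b)$ or $(b,a)$.

- If $x$ is a question, then so is $y$. Otherwise $y$ would point to $x$ by bracketing, but answers point within their own side.
- If $x$ is initial, then $y$ points to $x$ by single-threadedness. So $y$ is initial in its own arena.

By alternation, $a$ and $b$ also have the same polarity in their own arenas. So $sa$ and $tb$ are parallel, and the two extended plays are exactly $[sa,tb]\in\sigma$ and $[tb,sa]\in\tau$. ∎

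### The colouring

Form a graph on $M_A\sqcup M_B$ by joining the moves $a$ and $b$ whenever $sa\leftrightarrow tb$ for some $s$, $t$ and some choice of pointers. Call its connected components *colours*. Each colour consists only of questions or only of answers. For a colour $c$ and a move $m$, let $d_c(m)$ be the cardinality of $J(m)\cap c$.

**Lemma 3.** *If $m$ and $n$ have the same colour, then $d_c(m)=d_c(n)$ for every colour $c$.*

*Proof.* It suffices to treat the two ends $a,b$ of an edge, so let $sa\leftrightarrow tb$. Let $N_c(p)$ be the number of non-initial extensions of colour $c$ of a position $p$. The bijections of Lemma 2 preserve initiality, and they preserve colours by the definition of the graph. Hence

$$N_c(s)=N_c(t)\qquad\text{and}\qquad N_c(sa)=N_c(tb).$$

Suppose that $c$ consists of questions. A question may point to any earlier move that enables it, so

$$N_c(s)+d_c(a)=N_c(sa)=N_c(tb)=N_c(t)+d_c(b).$$

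The number $N_c(s)=N_c(t)$ is finite by the hypothesis on $A$. Cancelling it gives $d_c(a)=d_c(b)$.

Suppose that $c$ consists of answers. If $a$ and $b$ are answers, then $d_c(a)=0=d_c(b)$. If they are questions, an answer extending $sa$ or $tb$ must point to the last move, so

$$d_c(a)=N_c(sa)=N_c(tb)=d_c(b).\qquad ∎$$

### The path isomorphism

Lemma 2, applied to the empty positions, gives a colour-preserving bijection $f:I_A\to I_B$. For each pair $m\in M_A$, $n\in M_B$ of the same colour, Lemma 3 lets us choose a colour-preserving bijection $f_{m,n}:J(m)\to J(n)$. Define

$$\varphi(m_1\dots m_k)=n_1\dots n_k,\qquad\text{where } n_1=f(m_1),\quad n_{i+1}=f_{m_i,n_i}(m_{i+1}).$$

At each step $m_i$ and $n_i$ have the same colour. So $\varphi$ is well defined and preserves question/answer labels. It preserves lengths and prefixes, and the same recursion with the inverse bijections defines its inverse. Thus $\varphi$ is a path isomorphism.

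### The converse

This direction is the usual renaming of copycat. Let $\varphi$ be a path isomorphism from $A$ to $B$. Each occurrence in a justified sequence $s$ on $A$ determines a path, by following pointers. Replace the occurrence by the last move of the image of that path, keep all pointers, and call the result $\varphi^*s$.

This renaming is a bijection on justified sequences, with inverse $(\varphi^{-1})^*$. It preserves pointers and labels, since polarity is given by the parity of path length. Applied to one component of a play or an interaction, it commutes with prefixes, restrictions and current threads. So renaming one side of $\mathrm{id}_A$ gives single-threaded strategies

$$\sigma=\{[s,\varphi^*s]\},\qquad \tau=\{[\varphi^*s,s]\},$$

where $s$ ranges over the positions on $A$.

Renaming the middle component is a bijection from $\mathrm{id}_A\Vert\mathrm{id}_A$ to $\sigma\Vert\tau$ that fixes external parts. Hence $\sigma;\tau=\mathrm{id}_A;\mathrm{id}_A=\mathrm{id}_A$. The same argument for $\varphi^{-1}$ gives $\tau;\sigma=\mathrm{id}_B$. This completes the proof of the Theorem. ∎

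## 4. Remarks

**The proof is effective.** One reason given in [3] for replacing the counting sketch by the longer construction is that König's lemma yields no algorithm. Our counting proof does yield one.

Suppose that moves are coded by integers, that labels, initiality and the finite lists $J(m)$ are computable, and that $\sigma$ and $\tau$ are recursively enumerable. Then $\leftrightarrow$ is recursively enumerable, and so is the relation of having the same colour. To compute $f(m)$, wait for the reply of $\tau$ to $m$. To compute $f_{m,n}$, enumerate pairs of equal colour until one of the finitely many bijections $J(m)\to J(n)$ is seen to preserve colours. Lemma 3 guarantees that this search stops. Thus $\varphi$ is computable, even for arenas of infinite depth.

The extraction in [3] is also invariant under renaming of moves. That property is not part of the theorem, and we do not claim it for our choices.

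**Questions and answers are counted differently.** The proof of [3, Proposition 2] uses the decomposition $E_{sa}=E_s+J_a$ for all non-initial extensions. This is exact for questions, but bracketing makes it fail for answers: an answer $a$ to a question $q$ extends $q$ but no longer extends $qa$. The second case of Lemma 3 handles answers directly, and shows why they need no finiteness hypothesis.
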